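\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calV}{\mathcal V}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\p}{\mathfrak p}
\newcommand{\kbar}{\overline k}
\newcommand{\Nint}{\mathcal N_{\mathrm{int}}}
\newcommand{\Nrat}{\mathcal N_{\mathrm{rat}}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
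\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Hilbert's irreducibility theorem and a larger sieve with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the arithmetic Hodge index theorem, we prove a larger sieve with coefficients in a unitary representation. We use it to sharpen Zywina's uniform Hilbert irreducibility theorem over every number field. We obtain the optimal dependence on the geometric monodromy group in his bound. With constants polynomial in the order of that group, we also obtain the optimal exponent for integral points at every density, and Serre's exponent for rational points at small density.
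\end{abstract}
\maketitle

\section{Introduction}
This paper concerns bounds in Hilbert's irreducibility theorem (HIT) that remain useful when the branch locus is fixed and the cover varies. In \S\ref{SS:HIT} we recall Zywina's theorem and state our improvement. In \S\ref{SS:factors} we give an application to the factors of a specialized polynomial. The most general statements are in \S\ref{SS:main}.

\subsection{Hilbert's irreducibility theorem}\label{SS:HIT}
Let $k$ be a number field of degree $d$, and write $T=(T_1,\dots,T_n)$. Take a separable polynomial $f\in k(T)[x]$, with Galois group $G$ over $k(T)$ and $G^g$ over $\kbar(T)$. Suppose that its splitting field is unramified over a non-empty open subvariety $U\subseteq\A^n_k$. Each $u\in U(k)$ has a specialized Galois group $G_u\subseteq G$, defined up to conjugacy. For $C\subseteq G$, let $\calE(C)$ be the set of $u\in U(k)$ such that some conjugate of $G_u$ lies in $C$. For $\calE\subseteq U(k)$ and $B\ge2$, put
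\[
\Nint(\calE,B)=|\{u\in\calE\cap\OO_k^n:\norm u\le B\}|,\qquad
\Nrat(\calE,B)=|\{u\in\calE:H(u)\le B\}|.
\]
Here $H$ is the absolute multiplicative height, and $\norm u$ is the largest absolute value of a conjugate of a coordinate of $u$.

For fixed $f$, Cohen and Serre showed with the large sieve that $G_u\neq G$ for only $O(B^{d(n-1/2)}\log B)$ integral points with $\norm u\le B$; see \cite[\S13]{Ser}. Zywina used Gallagher's larger sieve \cite{Gal} to prove the following uniform bound.

\begin{thm}[Zywina {\cite[Theorem 2.1]{Zyw}}]\label{T:Zywina}
Suppose that $C$ is stable under conjugation and meets each coset of $G^g$ in at most $\delta|G^g|$ elements, where $0<\delta\le 1$. Then
\[
\Nint(\calE(C),B)\ll_U c_S|G^g|^2B^{d(n-1+\delta)}\log B,\qquad
\Nrat(\calE(C),B)\ll_U c_S|G^g|^2B^{d(n+\delta)}\log B,
\]
where $c_S\ge1$ is an explicit function of the set $S$ of primes of bad reduction of the cover.
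\end{thm}

We improve the constant, weaken the hypothesis, and lower both exponents.

\begin{thm}\label{T:intro}\hfill
\begin{enumerate}
\item Under the hypotheses of Theorem~\ref{T:Zywina},
\[
\Nint(\calE(C),B)\ll_U |G^g|^{1-\delta}B^{d(n-1+\delta)},\qquad
\Nrat(\calE(C),B)\ll_U |G^g|^{1-\delta}B^{d(n+\delta)}.
\]
\item Let $C$ be any subset of $G$ with $|C|\le\delta|G|$, where $0<\delta<1$. Put $j=\lceil1/\delta\rceil$ and $s=\lceil2\log_2j\rceil$. Then
\[
\Nint(\calE(C),B)\ll_{U,\delta}|G^g|^{s+2}B^{d(n-1+1/j)},\qquad
\Nrat(\calE(C),B)\ll_{U,\delta}|G^g|^{s+2}B^{d(n+1/j)}.
\]
\item If $|C|\le|G|/(16n+60)$, then $\Nrat(\calE(C),B)\ll_U|G^g|^{16n+62}B^{dn}$.
\end{enumerate}
\end{thm}

Each part is sharp in a sense, as we show in \S\ref{S:examples}. In (i), the exponent $1-\delta$ in the integral bound cannot be replaced by a smaller number independent of $U$. In (ii), the exponent of $B$ in the integral bound is optimal for every $\delta$. In (iii), the exponent of $B$ is optimal for $n\ge2$. No bound depends on the bad primes or on the constant field extension. In particular, (ii) replaces the largest density of $C$ in a coset by the average density, although the constant field may have arbitrarily large degree and discriminant.

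For a \emph{fixed} cover, good exponents are known from the determinant method. Over $\QQ$, Castillo and Dietmann \cite{CD} proved the bound $O_{f,\varepsilon}(B^{n-1+1/j+\varepsilon})$ for the integral points at which $G_u$ has index $j$. Paredes and Sasyk \cite{PaS} removed the $\varepsilon$ for $n=1$ and extended this case to number fields. For rational points, Serre asked whether a thin set has $O(B^{dn})$ points, up to logarithms. After work of Broberg \cite{Bro}, this was proved for covers of degree at least $4$ by Buggenhout, Cluckers, Salberger, Santens and Vermeulen \cite{BCSSV}. These results treat one subgroup of $G$ at a time. What is new in (ii) and (iii) is the polynomial dependence on $|G^g|$ alone.

\begin{remark}
For $n\ge2$ we do not reach Serre's exponent outside the range in (iii). We make no claim that the powers of $|G^g|$ in (ii) and (iii) are optimal.
\end{remark}

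\subsection{Factors of a specialized polynomial}\label{SS:factors}
When the condition on $G_u$ is detected by a representation, our constant is polynomial in its dimension. This can be exponentially smaller than $|G^g|$.

\begin{thm}\label{T:factors}
Let $f\in\OO_k[x,T]$ be irreducible in $k(T)[x]$, of degree $m\ge2$ in $x$ and of total degree $D$. Let $\norm f$ be the size of its vector of coefficients, and let $j\ge2$ be an integer. The number of $u\in\OO_k^n$ with $\norm u\le B$ for which $f(x,u)$ has a non-constant factor in $k[x]$ of degree at most $m/j$ is
\[
\ll_{k,n,j}D^{2\log_2j+7}\,(\log2\norm f)^{1-1/j}\,B^{d(n-1+1/j)}.
\]
If every intransitive subgroup of $G$ has index at least $j$, the same bound holds for the number of such $u$ with $f(x,u)$ reducible.
\end{thm}

The polynomials $x^m-T_1$ with $j\mid m$ show that the exponent of $B$ is optimal for every $j$. For $j=m$ one is counting rational roots, and polynomial dependence on the degree is known when $n=1$ \cite[Theorem 1.2]{PaS}. The explicit bounds for general factors in \cite{SZ,Wal,PaS,CDHNV} grow exponentially with the degree.

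\subsection{Overview}
Gallagher's sieve counts congruences between points of the line. In \S\ref{S:sieve} we count congruences between points of the Galois cover, weighted by a kernel that is both non-negative and positive semidefinite. The Hodge index theorem compares the weighted count with the unweighted one. In \S\ref{S:special} we pass to $n$ variables by fibering into lines, as in \cite{Zyw}; averaging over the lines removes the logarithm. The main theorems are proved in \S\ref{S:proofs} and \S\ref{S:rational}.

Several ingredients have precedents. Helfgott and Venkatesh \cite{HV} combine congruences with positivity of the canonical height. Green functions supported on discs are used with the Hodge index theorem by Bost \cite{Bos}. Inequality \eqref{E:welch} is a weighted form of the Welch bound \cite{Wel}; its normalization is that of the collision entropy in quantum information theory. Our measure of the complexity of a function on $G$ follows Bella\"iche \cite{Bel}. Covering points by lines of small height, as in \S\ref{S:rational}, is a standard device; compare \cite{Bro}.

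\subsection*{Notation}
A prime $\p$ of $k$ has residue field $\FF_\p$ of cardinality $N(\p)$. Representations are complex, finite dimensional and unitary. For a vector $\xi$, the operator $\xi\xi^*$ is $\xi'\mapsto(\xi',\xi)\xi$. A constant depending on $U$ may depend on $k$, on $n$ and on the embedding of $U$.

\section{Main version}
\subsection{Set up}
Fix a non-empty open $U\subseteq\A^n_k$. Let $\rho\colon\pi_1(U)\to G$ be a continuous surjection onto a finite group, and let $G^g$ be the image of $\pi_1(U_{\kbar})$. For $u\in U(k)$, the group $G_u$ is the image of $\rho\circ u_*$. We have $G=G^gG_u$, so all conjugates of $G_u$ are conjugate under $G^g$. Open subvarieties of $\PP^n_k$ need no separate treatment, because the hyperplane at infinity has $O(B^{dn})$ points of height at most $B$.

\subsection{Uniform bounds}\label{SS:main}
Our first theorem drops the requirement that $C$ be stable under conjugation. Thus it applies to subgroups as well as to unions of conjugacy classes.

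\begin{thm}\label{T:subset}
Let $0<\delta\le1$, and let $C\subseteq G$ meet each coset of $G^g$ in at most $\delta|G^g|$ elements. Let $w$ be the number of $G^g$-conjugates of the set $C$. Then
\[
\Nint(\calE(C),B)\ll_U w|G^g|^{1-\delta}B^{d(n-1+\delta)},\qquad
\Nrat(\calE(C),B)\ll_U w|G^g|^{1-\delta}B^{d(n+\delta)}.
\]
\end{thm}

For a representation $V$ of $G$ and an integer $j\ge2$, let $\calE_j(V)$ be the set of $u\in U(k)$ such that $G_u$ fixes a vector of $V$ whose $G$-orbit has at least $j$ elements.

\begin{thm}\label{T:rep}
Put $m=\dim V$ and $s=\lceil2\log_2j\rceil$.
\begin{enumerate}
\item With $c=m^s\log(2|G^g|)$, we have
\[
\Nint(\calE_j(V),B)\ll_{U,j}cB^{d(n-1+1/j)},\qquad \Nrat(\calE_j(V),B)\ll_{U,j}cB^{d(n+1/j)}.
\]
\item If $j=16n+60$, then $\Nrat(\calE_j(V),B)\ll_Um^j\log(2|G^g|)B^{dn}$.
\end{enumerate}
\end{thm}

One might hope to replace $s$ by an absolute constant. Example~\ref{Ex:s} shows that this is impossible: for infinitely many $j$, our $s$ is optimal up to a factor $O(\log\log j)$.

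\begin{proof}[Deduction of Theorem~\ref{T:intro}]
Part (i) is Theorem~\ref{T:subset} with $w=1$. For (ii), let $\calA$ be the finite set being counted, which we may assume is non-empty. For each $u\in\calA$ choose the conjugate $G_u$ inside $C$. The function $\sum_u1_{G_u}/|G_u|$ is supported on $C$ and has sum $|\calA|$. By Cauchy--Schwarz,
\[
\sum_{u,u'\in\calA}\frac{|G|}{|G_uG_{u'}|}=|G|\sum_{u,u'\in\calA}\frac{|G_u\cap G_{u'}|}{|G_u||G_{u'}|}\ge\frac{|G||\calA|^2}{|C|}\ge\frac{|\calA|^2}\delta.
\]
Fix $u'$ such that the mean over $u$ of $|G|/|G_uG_{u'}|$ is at least $1/\delta$. This ratio never exceeds $[G:G_{u'}]\le|G^g|$. It therefore exceeds $j-1$ for at least $(1/\delta-j+1)|\calA|/|G^g|$ points $u$. For these, the $G_u$-stable subset $G_uG_{u'}/G_{u'}$ of $G/G_{u'}$ has at least $j$ translates, so $u\in\calE_j(\CC[G/G_{u'}])$. Now apply Theorem~\ref{T:rep}(i), with $m\le|G^g|$. Part (iii) follows in the same way from Theorem~\ref{T:rep}(ii).
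\end{proof}

\section{The larger sieve with coefficients}\label{S:sieve}
\subsection{Statement}
Say that a function $\psi$ on a coset of $G^g$ has \emph{complexity at most $\lambda$} if $\psi(g)=\tr(\tau(g)\Theta)$ for a representation $\tau$ of $G$ and an operator $\Theta$ of trace norm at most $\lambda$. This property is preserved by convex combinations and by conjugation by $G^g$. A matrix coefficient $(\tau(g)\xi,\xi')$ has complexity at most $\norm\xi\norm{\xi'}$.

\begin{defn}\label{D:sifted}
Let $w,\lambda\ge1$ and $0<\delta\le1$. Consider a representation $\calV$ of $G^g$ of dimension at most $w$, with Hermitian operators $0\le\Pi_g\le1$ on $\calV$ for $g\in G$, such that $\Pi_{aga^{-1}}=a\Pi_ga^{-1}$ for $a\in G^g$. A set $\calE\subseteq U(k)$ is \emph{$(w,\delta,\lambda)$-sifted} if these data can be chosen so that every $u\in\calE$ has a choice of conjugate $G_u$ and a unit vector $\xi_u\in\calV$ satisfying:
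\begin{enumerate}
\item $\Pi_g\xi_u=\xi_u$ for all $g\in G_u$;
\item on each coset of $G^g$, the function $g\mapsto(\Pi_g\xi_u,\xi_u)$ has mean at most $\delta$ and complexity at most $\lambda$.
\end{enumerate}
\end{defn}

By taking direct sums, a union of $(w_i,\delta,\lambda)$-sifted sets is $(\sum w_i,\delta,\lambda)$-sifted. The property also passes to inverse images under a map $U'\to U$, provided that $\pi_1(U'_{\kbar})$ still maps onto $G^g$.

For the rest of this section $n=1$ and $U=\Spec k[t,1/\Delta]$. Here $\Delta\in\OO_k[t]$ is squarefree of degree $r\ge1$, and $\log\norm\Delta\le h$. Put $R=\Res(\Delta,\Delta')$. For distinct $u,u'\in k$, let $i_\p(u,u')$ be their intersection multiplicity at $\p$ as sections of $\PP^1_{\OO_k}$. We consider a finite set $\calA\subseteq U(k)$ and a number $Q\ge2$ such that
\begin{equation}\label{E:Q}
H(u)\le Q\quad(u\in\calA),\qquad\sum_\p i_\p(u,u')\log N(\p)\le\log Q\quad(u\ne u'\in\calA).
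\end{equation}
By the product formula, we may take $Q=(2B)^d$ for integral points of size at most $B$, and $Q=(2B^2)^d$ for rational points of height at most $B$. In both cases $|\calA|\ll_kQ$.

\begin{thm}\label{T:sieve}
Let $\calA$ be $(w,\delta,\lambda)$-sifted and satisfy \eqref{E:Q}. Let $J$ be a finite set of primes. Put $g_\p=N(\p)+1$ if $\p$ divides $|G^g|R$, and otherwise
\[
g_\p=\min\{N(\p)+1,\ \delta N(\p)+2\lambda rN(\p)^{1/2}\}.
\]
Put $E=\sum_{\p\in J}\log N(\p)+\log|G^g|+h+r\log Q$. Whenever the denominator is positive,
\[
|\calA|\ll_k\frac{wE}{\sum_{\p\in J}g_\p^{-1}\log N(\p)-\log Q}.
\]
\end{thm}

\subsection{An arithmetic surface}
Choose a geometric component of the $G$-torsor given by $\rho$, and let $X$ be its smooth completion. The map $t\colon X\to\PP^1$ is Galois with group $G^g$. Put $\calP=t^{-1}(\calA)$. A point $P\in\calP$ above $u$ singles out a conjugate $G_P$ of $G_u$, namely the set of $g$ for which $gP$ is Galois conjugate to $P$ in the torsor. We have $G_{aP}=aG_Pa^{-1}$ for $a\in G^g$.

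For $\p\in J$, call a point of $\PP^1(\FF_\p)$ \emph{good} if $\p\nmid|G^g|R$ and the point is neither $\infty$ nor a zero of $\Delta$. Call it \emph{bad} otherwise. Let $\calY$ be the blow-up of $\PP^1_{\OO_k}$ at all the bad points.

Take a finite Galois extension $L/k$ over which $X$, the action of $G^g$, and all points of $\calP$ are defined. By Epp's theorem \cite{Epp}, we may enlarge $L$ so that the normalization $\calX_0$ of $\calY$ in $L(X)$ has reduced fibers over $\OO_L$. Let $\calX$ be the minimal desingularization of $\calX_0$. We view the points of $\calP$ as sections of $\calX$, and write $i_v(P,P')\ge0$ for their intersection multiplicity at a prime $v$ of $L$. Write $P\sim_vP'$ if $P$ and $P'$ have the same reduction at $v$ and this reduction lies above a good point.

\begin{lemma}\label{L:pairing}
If $v\nmid|G^g|R$, then $\calX$ is finite \'etale over $\Spec\OO_{L,v}[t,1/\Delta]$. Moreover, there is a symmetric real pairing on $\calP$ with the following properties.
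\begin{enumerate}
\item $\sum n_Pn_{P'}\langle P,P'\rangle\le0$ for all real $n_P$ with sum zero.
\item Both $-\langle P,P\rangle$ and $\sum_{P'\ne P,\,t(P')=t(P)}\langle P,P'\rangle$ are at most $O_k(E)$.
\item If $u'\in\calA$ and $u=t(P)\ne u'$, then $\sum_{t(P')=u'}\langle P,P'\rangle\le\log Q-\sum_\p\log N(\p)$. The last sum is over the $\p\in J$ at which $u$ and $u'$ reduce to the same bad point.
\item If $P\ne P'$, then $\langle P,P'\rangle\ge\sum_{\p\in J}\theta_\p\log N(\p)$, where $\theta_\p$ is the proportion of $v\mid\p$ with $P\sim_vP'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Finite places.} Fix $P$ above $u$ and a prime $v\mid\p$. If $u$ is $\p$-integral, put $t_*=t$ and $\Delta_*=\Delta(t)$. Otherwise put $t_*=1/t$ and $\Delta_*=t^{-r-1}\Delta(t)$. Let $\varpi$ be a uniformizer of $\p$ if $u$ reduces to a bad point, and let $\varpi=1$ otherwise. Set $z=(t_*-t_*(u))/\varpi$. Over the local ring at $\p$, there is an open subscheme of $\calY$ that is also open in $\Spec\OO_{k,\p}[z]$ and that contains all sections congruent to $u$ modulo $\p$. We work on its inverse image in $\calX$, localized at $v$. We claim that there
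\begin{equation}\label{E:different}
\dv(dz)\le\dv(|G^g|\Delta_*),
\end{equation}
where $dz$ is a rational section of the relative dualizing sheaf $\omega$.

On horizontal components this holds because all ramification lies over the zeros of $\Delta_*$. Next let $A$ be the local ring of $\OO_{L,v}[z]$ at the generic point of its special fiber, and let $A'$ be the integral closure of $A$ in $L(X)$. The fibers of $\calX_0$ are reduced and the extension is Galois. So the different of $A'/A$ is $\varpi_v^cA'$ for some $c\ge0$, where $\varpi_v$ is a uniformizer of $v$. The trace of $\varpi_v^{-c}$ is $|G^g|\varpi_v^{-c}$, and it lies in $A$. Hence $c\le\ord_v|G^g|$. Since $c$ is the order of $dz$ along the vertical components of $\calX_0$, this proves \eqref{E:different} on them. For $v\nmid|G^g|R$, the same computation with the coordinate $t$ gives $c=0$, and purity of the branch locus gives the first assertion of the lemma.

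Now write $\dv(dz)-\dv(|G^g|\Delta_*)=Z_+-Z_-$, with $Z_\pm$ effective and without common components. We have shown that $Z_+$ is supported on curves contracted in $\calX_0$. Their intersection matrix is negative definite, and by minimality $\omega$ has non-negative degree on each of them \cite[\S\S9.1, 9.3]{Liu}. Thus $0\le\omega\cdot Z_+\le Z_+^2$, which forces $Z_+=0$. This proves \eqref{E:different}.

Put $b_v=\ord_v(|G^g|\Delta_*(u))$. Let $f_P$ be a local equation of the section $P$ at its reduction. The surface is smooth over $\OO_L$ there and $df_P$ generates $\omega$, so \eqref{E:different} gives $\ord_v((z/f_P)(P))\le b_v$. The regular function $z/f_P$ vanishes on the other sections above $u$. Also $(t-u)/z$ takes the value $\varpi$ or $-u^2\varpi$ at $u$, the latter only if $\ord_vu<0$. Therefore
\begin{equation}\label{E:self}
\sum_{P'\ne P,\ t(P')=u}i_v(P,P')\le b_v,\qquad
\ord_v\Big(\frac{t-u}{f_P}(P)\Big)\le b_v+\ord_v\varpi.
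\end{equation}
Since $\log H(\Delta(u))\ll h+r\log Q$, we have
\begin{equation}\label{E:sumb}
[L:k]^{-1}\sum_v(b_v+\ord_v\varpi)\log N(v)\ll_kE.
\end{equation}
If $u'\ne u$ is congruent to $u$ modulo $\p$, the regular function $z-z(u')$ vanishes on all sections above $u'$. Hence
\begin{equation}\label{E:fiber}
\sum_{t(P')=u'}i_v(P,P')\le\ord_vz(u')=e(v/\p)\,i_\p(u,u')-\ord_v\varpi.
\end{equation}
If $u'$ is not congruent to $u$, the left side is zero. Finally, if $P\ne P'$ and $P\sim_vP'$, then \'etaleness gives $t(P)\neq t(P')$ and
\begin{equation}\label{E:etale}
i_v(P,P')=\ord_v(t(P)-t(P'))\ge e(v/\p).
\end{equation}

\emph{Infinite places.} Apply Liouville's inequality to the numbers $u-u'$ and $\Delta(u)$, and bound $\Delta'$ trivially. This gives $0<\varepsilon\le1$, with $\log(1/\varepsilon)\ll_kh+r\log Q$, such that in every complex embedding the discs of radius $\varepsilon$ about the points of $\calA$ are disjoint and contain no zero of $\Delta$. Their inverse images in $X(\CC)$ are disjoint discs, one about each $P\in\calP$.

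Fix a smooth function $\phi$ on $(0,\infty)$ that equals $-\log y$ near $0$ and vanishes for $y\ge1/2$. Let $\phi_P$ be $\phi(|t-t(P)|/\varepsilon)$ on the disc about $P$, and zero elsewhere. Metrize $\OO_\calX(P)$ by $\norm1=e^{-\phi_P}$. Define $\langle P,P'\rangle$ to be the arithmetic intersection number of these line bundles, divided by $[L:k]$.

The Hodge index theorem of Faltings and Hriljac says that a Hermitian line bundle of degree zero on the generic fiber of a regular projective arithmetic surface has non-positive self-intersection. For arbitrary smooth metrics, see \cite[Theorem B]{Mor}. This gives (i). The functions $\phi_P$ have disjoint supports, so
\[
\langle P,P'\rangle=[L:k]^{-1}\sum_vi_v(P,P')\log N(v)\qquad(P\ne P').
\]
The section $1/(t-u)$ of $\OO_\calX(P)|_P$ has norm $1/\varepsilon$ in each embedding. The integral of $\phi_P$ against the curvature form is an absolute constant, by scale invariance. Hence
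\[
\langle P,P\rangle=-[L:k]^{-1}\sum_v\ord_v\Big(\frac{t-u}{f_P}(P)\Big)\log N(v)-d\log(1/\varepsilon)+O(d).
\]
Now (ii) follows from \eqref{E:self} and \eqref{E:sumb}, (iii) from \eqref{E:fiber} and \eqref{E:Q}, and (iv) from \eqref{E:etale}.
\end{proof}

\subsection{Equidistribution}\label{SS:Frob}
Fix $v\mid\p$ with $\p\in J$ and $\p\nmid|G^g|R$. The constant field of the torsor may ramify at $\p$, so we define Frobenius elements after a base change. Choose a finite totally ramified extension $k'/k_\p$ such that $L_vk'/k'$ is unramified. Any large enough finite subextension of the fixed field of a Frobenius lift will do.

Over $L_vk'$, the torsor is a union of copies of the cover $X|_U$. By Lemma~\ref{L:pairing} and \'etale descent, it extends to a finite \'etale $G$-torsor over $\OO_{k'}[t,1/\Delta]$. Its special fiber is a torsor over $\FF_\p[t,1/\Delta]$. The branch divisor is \'etale at $\p$ and $\p\nmid|G^g|$. So by Grothendieck's specialization theorem \cite[XIII]{SGA}, the special fiber is tame with geometric monodromy group $G^g$.

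The Frobenius elements at good points $a\in\FF_\p$ lie in one coset $\gamma$ of $G^g$, and $\gamma$ generates the arithmetic monodromy group $G'$. Within $\gamma$, conjugacy under $G'$ is the same as conjugacy under $G^g$, because $G'=G^g\langle g\rangle$ for every $g\in\gamma$. Write $\Frob_a$ for the class attached to $a$.

Let $M_a$ be the number of $u\in\calA$ reducing to $a$. If $a$ is good and $M_a>0$, the points of $\calP$ above these $u$ fall into $|G^g|$ classes under $\sim_v$, each of size $M_a$. For each class,
\begin{equation}\label{E:common}
\text{some }g\in\Frob_a\text{ lies in }G_P\text{ for every }P\text{ in the class.}
\end{equation}
Indeed, the Frobenius of $L_vk'/k'$ moves $P$ by an element of $G_P$. Since $G$ acts freely on the special fiber, this element depends only on the reduction of $P$.

\begin{lemma}\label{L:Weil}
Let $\psi\colon\gamma\to[0,1]$ be invariant under conjugation by $G^g$, with mean at most $\delta$ and complexity at most $\lambda$. Then
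\[
\sum_{a\text{ good}}\psi(\Frob_a)\le\delta N(\p)+(r-1)\lambda N(\p)^{1/2}.
\]
\end{lemma}
\begin{proof}
Write $\psi(g)=\tr(\tau(g)\Theta)$. By averaging, we may assume that $\Theta$ commutes with $\tau(G')$. Schur's lemma then gives $\psi=\sum c_\chi\chi$ on $\gamma$, summed over the irreducible characters of $G'$, with $\sum|c_\chi|\chi(1)\le\lambda$. Characters of $G'/G^g$ are constant on $\gamma$, and all the others have mean zero there. So the former contribute at most $\delta N(\p)$. For the others, Weil's theorem on a line with $r+1$ tame punctures gives $|\sum_a\chi(\Frob_a)|\le(r-1)\chi(1)N(\p)^{1/2}$; see the proof of \cite[Proposition 5.1]{Zyw}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:sieve}}
Put $M=|\calA|$, which we may assume is positive. For $u\in\calA$, choose $P_u$ above $u$ so that $G_{P_u}$ is the conjugate used in Definition~\ref{D:sifted}. Put $\xi_{aP_u}=a\xi_u$ for $a\in G^g$. Then $\Pi_g\xi_P=\xi_P$ for all $P\in\calP$ and $g\in G_P$. Define
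\[
A=\frac1{|\calP|}\sum_P\xi_P\xi_P^*,\qquad F_P=A^{-1/4}\xi_P\xi_P^*A^{-1/4},\qquad
\Phi(P,P')=\tr(F_PF_{P'})=|(A^{-1/2}\xi_P,\xi_{P'})|^2.
\]
Negative powers of $A$ are taken on its range, which contains every $\xi_P$. Clearly $\Phi\ge0$. We need three more properties.

First, the $F_P$ have mean $A^{1/2}$, and $\tr(F_PA^{1/2})=\tr A=1$. So $\Phi-1$ is the Gram matrix of the vectors $F_P-A^{1/2}$ in the real space of Hermitian operators, and these vectors sum to zero. In particular $\Phi(P,P)\ge1$. Applying Lemma~\ref{L:pairing}(i) to each coordinate in an orthonormal basis gives
\begin{equation}\label{E:hodge}
\sum_{P\ne P'}\Phi(P,P')\langle P,P'\rangle\le\sum_{P\ne P'}\langle P,P'\rangle-\sum_P(\Phi(P,P)-1)\langle P,P\rangle.
\end{equation}

Second, Cauchy--Schwarz gives $\Phi(P,P)\le(A^{-1}\xi_P,\xi_P)$. The right side has mean $\operatorname{rank}A$, so
\begin{equation}\label{E:diagonal}
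\sum_P\Phi(P,P)\le w|G^g|M.
\end{equation}

Third, put $\psi(g)=\tr(A\Pi_g)$. Suppose that $\Pi_g$ fixes $\xi_P$ for all $P$ in a set $S$. Then $|S|=\tr\big((\sum_{P\in S}F_P)A^{1/4}\Pi_gA^{1/4}\big)$. Moreover $\tr((A^{1/2}\Pi_g)^2)\le\tr(A\Pi_g^2)\le\psi(g)$. So Cauchy--Schwarz gives
\begin{equation}\label{E:welch}
|S|^2\le\psi(g)\sum_{P,P'\in S}\Phi(P,P').
\end{equation}

Fix $v\mid\p$ with $\p\in J$. For bad $a\in\PP^1(\FF_\p)$, put $\psi_a=1$ and $\kappa_a=M_a^2$, where $M_a$ again counts the $u\in\calA$ reducing to $a$. For good $a$, put
\[
\psi_a=\psi(\Frob_a),\qquad\kappa_a=\frac1{|G^g|}\sum_{P\sim_vP'\text{ above }a}\Phi(P,P'),
\]
with the diagonal included. By \eqref{E:common} and \eqref{E:welch}, we have $M_a^2\le\psi_a\kappa_a$ for all $a$.

The function $\psi$ is the mean of all $G^g$-conjugates of the functions in Definition~\ref{D:sifted}(ii), so Lemma~\ref{L:Weil} applies to it. If $\p\nmid|G^g|R$ there are at most $r+1$ bad points. Hence $\sum_a\psi_a\le g_\p$ in every case. Since $\sum_aM_a=M$, Cauchy--Schwarz gives $\sum_a\kappa_a\ge M^2/g_\p$.

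Divide \eqref{E:hodge} by $|G^g|$. By Lemma~\ref{L:pairing}(iv) and \eqref{E:diagonal}, the left side becomes at least
\[
\sum_{\p\in J}\log N(\p)\Big(\frac{M^2}{g_\p}-\sum_{a\text{ bad}}M_a^2-wM\Big).
\]
By Lemma~\ref{L:pairing}(ii),(iii) and \eqref{E:diagonal}, the right side becomes at most
\[
M^2\log Q-\sum_{\p\in J}\log N(\p)\sum_{a\text{ bad}}M_a(M_a-1)+O_k(wME).
\]
The terms $M_a^2$ cancel. Dividing by $M$ proves the theorem.\qed

\section{Bounds for sifted sets}\label{S:special}
Let $n$ be arbitrary again. Let $U\subseteq\A^n_k$ be defined by $\Delta\ne0$, where $\Delta\in\OO_k[T]$ is squarefree of degree $r\ge1$ and $\log\norm\Delta\le h$.

\begin{prop}\label{P:sifted}
Let $\calE\subseteq U(k)$ be $(w,\delta,\lambda)$-sifted, and put
\[
Y=\lambda^2r^2/\delta+r^2\log(2r)+rh+\log|G^g|.
\]
\begin{enumerate}
\item We have $\Nint(\calE,B)\ll_{k,n}rwY^{1-\delta}B^{d(n-1+\delta)}$.
\item If $n=1$, then $\Nrat(\calE,B)\ll_kwY^{1-\delta}B^{2d\delta}$.
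\end{enumerate}
\end{prop}

\subsection{Choice of primes}
\begin{lemma}\label{L:line}
In the setting of Theorem~\ref{T:sieve}, let $Z\ge\lambda^2r^2/\delta+\log|G^g|$ and $\beta\ge1$. Suppose that
\[
|\calA|\le\beta Q,\qquad h\le\beta(Z+r\log Q),\qquad\sum_{\p\mid R,\ N(\p)>Z/\delta}\frac{\log N(\p)}{N(\p)}\le\beta.
\]
Then $|\calA|\ll_{k,\beta}wZ^{1-\delta}Q^\delta$.
\end{lemma}
\begin{proof}
We may assume $Z\le Q$. Put $y=Z/\delta$ and $x=cy(Q/Z)^\delta$, where $c=c(k,\beta)$ is large. Let $J$ be the set of primes of norm at most $x$. If $q=N(\p)>y$ and $\p\nmid|G^g|R$, then $g_\p\le\delta q(1+2\sqrt{y/q})$, and so $g_\p^{-1}\ge(1-2\sqrt{y/q})/(\delta q)$. The primes of norm above $y$ that divide $|G^g|R$ contribute at most $\beta+d$ to $\sum\log q/q$. For $q\le y$ we use $g_\p\le q+1$. Mertens' estimates \cite[Lemma 4.3]{Zyw} give
\[
\sum_{\p\in J}\frac{\log N(\p)}{g_\p}\ge\log y+\frac{\log(x/y)-O_{k,\beta}(1)}\delta\ge\log Q+\frac1\delta.
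\]
Theorem~\ref{T:sieve} now gives $|\calA|\ll\delta w(x+Z+r\log Q)$. Since $r\le Z^{1/2}$, we have $\delta r\log Q\le r\log Z+r(Q/Z)^\delta\ll Z(Q/Z)^\delta$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{P:sifted}}
For (ii), we have $\log|N_{k/\QQ}R|\ll_kY$, so Lemma~\ref{L:line} applies with $Z=Y$ and $Q=(2B^2)^d$.

For (i), put $Q=(2B)^d$. We may assume $Q>Y$, since otherwise the trivial bound suffices. Choose $c=(c_1,\dots,c_{n-1},1)\in\OO_k^n$, with $\norm c^d\ll r$, at which the leading form of $\Delta$ does not vanish. For $b\in\OO_k^n$ with $\norm b\le2B$, let
\[
\calA_b=\{t\in\OO_k:\norm t\le B,\ b+tc\in\calE\}.
\]
Each point to be counted equals $b+tc$ for $\gg Q/r$ pairs $(b,t)$, since any $t$ with $\norm t\le B/\norm c$ may be used. So it suffices to show that the mean of $|\calA_b|$ is $O(wY^{1-\delta}Q^\delta)$.

Let $R(b)$ be the resultant of $\Delta_b(t)=\Delta(b+tc)$ and its derivative. It is a non-zero polynomial in $b$ of degree at most $2r^2$, whose coefficients have logarithmic size $O(Y)$. It vanishes for a proportion $O(r^2/Q)$ of the $b$. These $b$ contribute $O(r^2)$ to the mean, which is acceptable.

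Suppose that $R(b)\ne0$. The line $b+tc$ then meets the hypersurface $\PP^n-U$ transversally. By Zariski's theorem it has geometric monodromy group $G^g$ \cite[Lemma 5.2]{Zyw}, so $\calA_b$ is $(w,\delta,\lambda)$-sifted. We also have
\[
\log\norm{\Delta_b}\ll h+r\log Q,\qquad\log|N_{k/\QQ}R(b)|\ll Y+r^2\log Q\ll Q.
\]
Consider the sum over primes in Lemma~\ref{L:line}, for $Z\ge Y$. The primes of norm above $Q$ contribute $O(1)$, and so do those dividing all coefficients of the polynomial $R$. Let $\beta_b(Z)$ be the remaining part. Each remaining prime $\p$ divides $R(b)$ for a proportion $O(r^2/N(\p))$ of the $b$, by the Schwartz--Zippel lemma. So the mean of $\beta_b(Z)$ is
\[
\ll r^2\sum_{N(\p)>Z/\delta}\frac{\log N(\p)}{N(\p)^2}\ll\frac{\delta r^2}Z.
\]
Let $Z(b)$ be the least number $2^iY$, with $i\ge0$, such that $\beta_b(2^iY)\le1$. For $i\ge1$, Markov's inequality shows that $Z(b)=2^iY$ for a proportion $O(\delta2^{-i})$ of the $b$. The mean of $Z(b)^{1-\delta}$ is therefore
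\[
\ll Y^{1-\delta}\Big(1+\delta\sum_{i\ge1}2^{-i\delta}\Big)\ll Y^{1-\delta}.
\]
Applying Lemma~\ref{L:line} to $\calA_b$ with $Z=Z(b)$ completes the proof.\qed

\section{Proof of Theorems~\ref{T:subset}, \ref{T:rep}(i) and \ref{T:factors}}\label{S:proofs}
For Theorems~\ref{T:subset} and \ref{T:rep}(i), it is enough to prove the integral bounds. The rational bounds then follow by passing to the cone over $U$ in $\A^{n+1}_k$, as in \cite[\S6.2]{Zyw}: a point of height at most $B$ has integral homogeneous coordinates of size $O(B)$, and the cone has the same groups $G$, $G^g$ and $G_u$. We may also shrink $U$ to the form used in \S\ref{S:special}, at the cost of $O_U(B^{d(n-1)})$ integral points.

\subsection{Proof of Theorem~\ref{T:subset}}\label{SS:subset}
We may assume that $C$ is non-empty, so $\delta|G^g|\ge1$. Let $\calV$ have an orthonormal basis $e_{C'}$ indexed by the $G^g$-conjugates $C'$ of $C$. Let $\Pi_g$ be the projection onto the span of those $e_{C'}$ with $g\in C'$. Take $\xi_u=e_C$. Then $(\Pi_g\xi_u,\xi_u)=1_C(g)$. On a coset $\gamma$, this is the coefficient $(ge_1,\sum_{a\in C\cap\gamma}e_a)$ of the regular representation of $G$. Hence $\calE(C)$ is $(w,\delta,(\delta|G^g|)^{1/2})$-sifted. Proposition~\ref{P:sifted}(i) applies with $Y\ll_U|G^g|$.\qed

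\subsection{Proof of Theorem~\ref{T:rep}(i)}
This follows from Proposition~\ref{P:sifted}(i) and the next result.

\begin{prop}\label{P:rep}
The set $\calE_j(V)$ is $(O_j(m^s),1/j,1)$-sifted.
\end{prop}

\begin{lemma}\label{L:tensor}
Let $W$ be a non-zero representation of $G$ with $W^G=0$. The set of $u$ such that $G_u$ fixes a vector of $W$ whose orbit spans a space of dimension at least $j+1$ is $((\dim W)^s,1/j,1)$-sifted.
\end{lemma}
\begin{proof}
Take $\calV=W^{\otimes s}$ and $\Pi_g=((2+g+g^{-1})/4)^{\otimes s}$. Suppose that $G_u$ fixes $\xi$, and that the orbit of $\xi$ spans a space $W'$ of dimension $q\ge j+1$. The mean $A$ of the operators $(g\xi)(g\xi)^*$ commutes with $G$ and is invertible on $W'$. After replacing $\xi$ by $(qA)^{-1/2}\xi$, this mean is the scalar $1/q$ on $W'$, and $\xi$ is a unit vector fixed by $G_u$. Thus $z(g)=\operatorname{Re}(g\xi,\xi)\in[-1,1]$ has mean $0$ and mean square at most $1/(j+1)$.

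Put $\xi_u=\xi^{\otimes s}$. Then $(\Pi_g\xi_u,\xi_u)=((1+z(g))/2)^s$. This function is positive definite and equals $1$ at the identity, so it has complexity at most $1$. It is invariant under right multiplication by $G_u$, so it has the same mean on every coset of $G^g$. Since $(1+z)^s\le1+sz+(2^s-1-s)z^2$ and $2^s\ge j^2$, that mean is at most
\[
2^{-s}\Big(1+\frac{2^s-1-s}{j+1}\Big)=\frac1{j+1}+\frac{j-s}{2^s(j+1)}\le\frac1j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rep}]
Decompose $V=\bigoplus V_i$ into irreducibles. Suppose that $G_u$ fixes $\xi=\sum\xi_i$ and that $|G\xi|\ge j$. Then $G_u$ fixes each $\xi_i$. If $\xi_i\ne0$ for some $i$ with $\dim V_i>j$, apply Lemma~\ref{L:tensor} to $V_i$. The resulting values of $w$ add up to at most $m^s$.

Otherwise, choose non-zero components $\xi_i$ one at a time, each making the common stabilizer strictly smaller. After at most $s$ steps the stabilizer has index at least $j$. Let $I$ be the set of chosen indices, and put $\xi_I=\sum_{i\in I}\xi_i$ and $V_I=\bigoplus_{i\in I}V_i$. There are at most $m^s$ choices of $I$, and $\dim V_I\le sj$. It remains to show that the points $u$ giving a fixed $I$ form an $(O_j(1),1/j,1)$-sifted set.

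Suppose that $|G\xi_I|\ge j+2$. Any $j+2$ distinct vectors of the form $(1,y)^{\otimes(j+1)}$ are linearly independent. So the orbit of $(1,\xi_I)^{\otimes(j+1)}$ spans a space of dimension at least $j+2$. This space is a quotient of $\CC[G]$, so its invariants have dimension at most one. Apply Lemma~\ref{L:tensor} to the orthogonal complement of the invariants in $(\CC\oplus V_I)^{\otimes(j+1)}$.

Suppose finally that $|G\xi_I|$ is $j$ or $j+1$. An element fixing this orbit pointwise acts trivially on each $V_i$ with $i\in I$. So $G$ acts on $V_I$ through a group of order at most $(j+1)!$, and there are $O_j(1)$ possibilities for the stabilizer $C$ of $\xi_I$. As $C\supseteq G_u$, it has density $1/[G:C]\le1/j$ in each coset of $G^g$. It has at most $j+1$ conjugates. The function $1_C$ is the coefficient of a unit vector in $\CC[G/C]$. So the construction of \S\ref{SS:subset} shows that $\calE(C)$ is $(j+1,1/j,1)$-sifted.
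\end{proof}

\subsection{Proof of Theorem~\ref{T:factors}}
Let $\Delta$ be the product of the distinct irreducible factors of $T_1\Res_x(f,\partial f/\partial x)$. Its degree satisfies $r\le D^2$. By Gelfond's inequality, it can be scaled to have integral coefficients with $h\ll_{k,n}D^2+D\log(D\norm f)$. It has $O(rB^{d(n-1)})$ zeros among the points considered.

Let $V$ be the permutation representation of $G$ on the roots of $f$. Away from the zeros of $\Delta$, a factor of $f(x,u)$ gives a $G_u$-stable set of roots. In both cases of the theorem this set has at least $j$ translates, so $u\in\calE_j(V)$. Apply Propositions~\ref{P:rep} and \ref{P:sifted}(i). Since $|G^g|\le m!$, we have $Y\ll D^4\log(2D)\log(2\norm f)$. Hence $rwY^{1-1/j}\ll D^{s+6}(\log2\norm f)^{1-1/j}$.\qed

\section{Proof of Theorem~\ref{T:rep}(ii)}\label{S:rational}
Put $j_1=4n+15$, so that $j=4j_1$, and put $c_0=m^j\log(2|G^g|)$. Implicit constants in this section depend only on $U$. Discarding $O(B^{dn})$ points, we may assume that $U$ has the form used in \S\ref{S:special}. The case $n=1$ follows from Propositions~\ref{P:rep} and \ref{P:sifted}(ii), so let $n\ge2$.

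For a linear subvariety $\Lambda\subseteq\PP^n_k$ that meets $U$, let $G_\Lambda$ be the image of $\pi_1(\Lambda\cap U)$ in $G$. If a line $\calL\subseteq\Lambda$ is transversal in $\Lambda$ to the reduced hypersurface $\Lambda-U$, then $G_\calL=G_\Lambda$ by Zariski's theorem. Among the lines of $\Lambda$ through a given point of $U$, the non-transversal ones satisfy a non-trivial equation of bounded degree, namely a discriminant.

\subsection{Covering by lines}
Let $H(\Lambda)$ be the height of the Pl\"ucker coordinates of $\Lambda$; it is invariant under duality. We use two standard facts.
\begin{enumerate}
\item[(a)] There are $O(X^{d(n+1)})$ subspaces of $k^{n+1}$ of height at most $X$ \cite{Sch}.
\item[(b)] A subspace $\Lambda\subseteq k^{n+1}$ of dimension $e$ has a basis of integral vectors with $\norm{y_1}\le\dots\le\norm{y_e}$ and $\prod\norm{y_i}\asymp H(\Lambda)$ \cite{BV}.
\end{enumerate}
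In (b), the vector $y_1\wedge\dots\wedge y_e$ must have size $\asymp\prod\norm{y_i}$ in every embedding, and content of bounded norm. So by Cramer's rule, each projective point of $\Lambda$ of height at most $X$ is represented by $\sum a_iy_i$, with $a_i\in\OO_k$ and $\norm{a_i}\ll X/\norm{y_i}$. In particular,
\begin{equation}\label{E:subspace}
\text{if }H(\Lambda)\ll X,\text{ there are }O\big((X^e/H(\Lambda))^d\big)\text{ such points.}
\end{equation}

\begin{lemma}\label{L:cover}
Put $\eta=(n-1)/(2n^2+n+1)$. There is a set of $O(B^{d(n-\eta)})$ lines, of height $O(B^2)$, with the following property. Every $u\in U(k)$ with $H(u)\le B$ lies on a line $\calL$ of the set with $G_\calL=G_\Lambda$, where $\Lambda\supseteq\calL$ is either $\PP^n$ or a hyperplane of height at most $B$.
\end{lemma}
\begin{proof}
Put $X=B^{2n/(2n^2+n+1)}$. Suppose first that $u$ lies on no hyperplane of height at most $X$. Apply (b) to the space of linear forms vanishing at $u$. This gives a basis $\ell_1,\dots,\ell_n$ with $\norm{\ell_1}\gg X$. For suitable bounded integers $c_i$, the line cut out by $\ell_i+c_i\ell_1$ for $2\le i\le n$ is transversal in $\PP^n$. Its height is $\ll\prod_{i\ge2}\norm{\ell_i}\ll B/X$. By (a), the number of such lines is $\ll(B/X)^{d(n+1)}=B^{d(n-\eta)}$.

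Now suppose that $u$ lies on a hyperplane $\Lambda$ of height at most $X$. Fix a basis $y_1,\dots,y_n$ of $\Lambda$ as in (b), and write $u=\sum a_iy_i$ as above. For suitable bounded integers $c_i$, the points $u$ and $y_n+\sum_{i<n}c_iy_i$ span a line that is transversal in $\Lambda$. It has height $O(BX)$, and it is determined by the $c_i$ and the $a_i-c_ia_n$. So $\Lambda$ contributes $O((B^{n-1}/H(\Lambda'))^d)$ lines, where $\Lambda'$ is the span of $y_1,\dots,y_{n-1}$.

We have $H(\Lambda')\ll X^{1-1/n}$. By \eqref{E:subspace} in the dual space, each $\Lambda'$ arises from $O((X^2/H(\Lambda'))^d)$ hyperplanes. By (a), the total number of lines is
\[
\ll B^{d(n-1)}X^{2d}\sum_{H(\Lambda')\ll X^{1-1/n}}H(\Lambda')^{-2d}\ll B^{d(n-1)}X^{d(n+1/n)}=B^{d(n-\eta)}.\qedhere
\]
\end{proof}

\subsection{Degenerate hyperplanes}
Call a $k$-rational hyperplane $\Lambda$ that meets $U$ \emph{degenerate} if there is $\xi\in V$ with $|G\xi|\ge j$ and $|G_\Lambda\xi|<j_1$.

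\begin{lemma}\label{L:degenerate}
The sum of $H(\Lambda)^{-d}$ over all degenerate hyperplanes is $O(c_0)$.
\end{lemma}
\begin{proof}
Partition the dual projective space into finitely many locally closed $k$-subvarieties, over each of which the varieties $\Lambda\cap U$ form a topological fibration. This is possible by resolution of singularities and noetherian induction, and the partition depends only on $U$. The geometric monodromy group of $\Lambda\cap U$ is locally constant on each part, up to conjugacy.

A degenerate hyperplane has $G_\Lambda\neq G$, so its inverse image in the geometric Galois cover of $U$ is reducible. Poonen and Slavov \cite{PoS}, extending a theorem of Benoist, proved the following: for a dominant quasi-finite map from a geometrically irreducible variety to $\PP^n$, the hyperplanes whose inverse image is not geometrically irreducible form a locus of dimension at most one. So degenerate hyperplanes lie in components of dimension at most one of our partition. They therefore lie in a finite union of points and geometrically irreducible curves with infinitely many $k$-points, all depending only on $U$.

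A curve of degree at least $3$ has $O(X^{2d/3})$ points of height at most $X$ \cite[\S9.7]{Ser}. Such curves, and the isolated points, contribute $O(1)$ to the sum.

Consider a line or a conic, and parametrize it by $t\mapsto\Lambda_t$, so that $H(t)\ll H(\Lambda_t)$. Choose a dense open $S\subsetneq\A^1_k$, depending only on $U$, over which $I=\{(t,u):t\in S,\ u\in\Lambda_t\cap U\}$ is a fibration with non-empty fibers. The map $I\to U$ is dominant of degree at most $2$, so the image $G_1$ of $\pi_1(I)$ has index at most $2$ in $G$. By the homotopy exact sequence, the geometric monodromy group $N_1$ of a fiber is normal in $G_1$, and there is a surjection $\pi_1(S)\to G_1/N_1$. Its specialization at $t\in S(k)$ has image $G_{\Lambda_t}/N_1$.

Suppose that $\Lambda_t$ is degenerate, and put $O=G_{\Lambda_t}\xi$. Since $|G_1\xi|\ge2j_1>2|O|$, the set $O$ has at least three $G_1$-translates. By unique factorization, so does the vector
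\[
(1,0)^{j_1-|O|}\prod_{y\in O}(1,y)\ \in\ W:=\Sym^{j_1}(\CC\oplus V)^{N_1}.
\]
This vector is fixed by $G_{\Lambda_t}$. Thus $t\in\calE_3(W)$ for the cover of $S$, and $\dim W\le(m+1)^{j_1}$. By Propositions~\ref{P:rep} and \ref{P:sifted}(ii), there are $O(c_0X^{2d/3})$ such $t$ with $H(t)\le X$. Summing dyadically finishes the proof.
\end{proof}

\subsection{Final steps}
By \eqref{E:subspace} and Lemma~\ref{L:degenerate}, the degenerate hyperplanes of height at most $B$ contain $O(c_0B^{dn})$ points of height at most $B$. Take any other $u\in\calE_j(V)$ with $H(u)\le B$, and let $\calL$ be the line given by Lemma~\ref{L:cover}. Then $G_u$ fixes a vector whose $G_\calL$-orbit has at least $j_1$ elements.

A suitable ratio of two coordinates identifies $\calL$ with $\PP^1$ without increasing heights. After removing $O(1)$ points, $\calL\cap U$ is the complement in $\A^1$ of the zeros of a squarefree polynomial with $1\le r\ll1$ and $h\ll\log B$. Apply Propositions~\ref{P:rep} and \ref{P:sifted}(ii) to the surjection onto $G_\calL$. Each line contributes $O(c_0B^{2d/j_1}\log B)$ points. Since $2/j_1<1/(2n+7)\le\eta$, all the lines together contribute $O(c_0B^{dn})$.\qed

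\section{Examples}\label{S:examples}
\begin{example}[The exponent of $B$]
Take $f=x^j-T_1$, and let $C$ be the stabilizer of a root, so $|C|=|G|/j$. Every $u$ whose first coordinate is a non-zero $j$-th power lies in $\calE(C)$. Hence $\Nint(\calE(C),B)\gg B^{d(n-1+1/j)}$. For $n\ge2$, the hyperplane $T_1=1$ gives $\Nrat(\calE(C),B)\gg B^{dn}$.
\end{example}

\begin{example}[The exponent of $|G^g|$]
Fix $0<\delta<1$ and $r\ge2$, and let $U=\A^1_k-\{1,\dots,r\}$. The maximal pro-$2$ quotient $F$ of $\pi_1(U_{\kbar})$ is free of rank $r$. Put $F_1=F$ and $F_{i+1}=F_i^2[F_i,F]$. The dimension of $Z=F_i/F_{i+1}$ is the sum of the first $i$ Witt numbers \cite{BK}, the $l$-th of which is asymptotic to $r^l/l$. Hence
\[
|Z|=|F/F_{i+1}|^{1-1/r+o(1)}\qquad(i\to\infty).
\]
The functions $\sqrt{t-a}$ for $1\le a\le r$ show that $\pi_1(U)$ acts trivially on $F/F_2$, and hence on $Z$. Let $\widetilde G$ be the quotient of $\pi_1(U)$ by the kernel of $\pi_1(U_{\kbar})\to F/F_{i+1}$. Then $Z$ is central in $\widetilde G$.

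Choose $B$ with $B^d\asymp\delta|Z|$ so that $U$ has at most $\delta|Z|$ integral points of size at most $B$. Each gives an open subgroup of $\widetilde G$ complementary to $F/F_{i+1}$. Let $G$ be the quotient of $\widetilde G$ by an open normal subgroup contained in all of these. Then $G^g=F/F_{i+1}$, and each of our groups $G_u$ has one element in every coset of $G^g$. The conjugates of $G_u$ therefore meet a coset in a single $G^g$-conjugacy class, of size at most $|G^g|/|Z|$.

So the union $C$ of all conjugates of these $G_u$ satisfies the hypothesis of Theorem~\ref{T:Zywina}, while $\Nint(\calE(C),B)\gg B^d$. A bound $O_{U,\delta}(|G^g|^\alpha B^{d\delta})$ thus forces $\alpha\ge(1-\delta)(1-1/r)$. Here $r$ is arbitrary. For general $n$, take the product with $\A^{n-1}$.
\end{example}

\begin{example}[The exponent of $m$]\label{Ex:s}
Let $k=\QQ$ and $U=\A^1-\{0\}$, and let $j=\ell_1\cdots\ell_l$ be the product of the first $l$ primes. For a large integer $X$, let $G$ be the Galois group of the polynomials
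\[
x^{\ell_i}-T/z^{j/\ell_i}\qquad(1\le i\le l,\ 1\le z\le X).
\]
Let $V$ be the sum of the permutation representations on their roots. Then $m\asymp_jX$ and $|G^g|=j$.

Take $u=\prod z_i^{j/\ell_i}$ with distinct primes $z_i\le X$. For each $i$, the polynomial indexed by $(i,z_i)$ has a rational root at $T=u$. The sum of the corresponding $l$ basis vectors has an orbit of size $j$, so $u\in\calE_j(V)$. This gives $\gg_j(X/\log X)^l$ points of size at most $B=X^{j\sum1/\ell_i}$. Letting $X\to\infty$, we see that any exponent of $m$ valid in the integral bound of Theorem~\ref{T:rep}(i) is at least
\[
\sum_{i=1}^l\Big(1-\frac1{\ell_i}\Big)\sim\frac{\log j}{\log\log j}.
\]
\end{example}

\end{document}
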